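\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\def\D{\mathbf{D}}
\def\R{\mathbf{R}}
\def\CC{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\Sc{\mathbf{S}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\id{\mathrm{id}}
\def\ii{\mathrm{i}}

\title[Hodge numbers and non-vanishing loci]{Hodge numbers and non-vanishing loci of Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

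\begin{document}

\begin{abstract}
Lombardi and Popa showed that the derived invariance of the numbers $h^{0,i}$ would imply that of the canonical cohomological support loci through the origin. We prove the converse. We also extend their theorem to all bundles of holomorphic forms, and to every twist that the Rouquier isomorphism sends to a line bundle. A pair of fourfolds shows that in this generality the last restriction is necessary. Finally, we prove both conjectures for equivalences along Calabi--Yau fibrations whose fibers have dimension at most five apart from their abelian and hyperk\"ahler parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety, with bounded derived category $\D(X)$. The cohomological support loci, or non-vanishing loci, of a coherent sheaf $\mathcal F$ on $X$ are the sets
$$V^i_m(\mathcal F):=\{\alpha\in\Pic^0(X)~|~h^i(X,\mathcal F\otimes\alpha)\ge m\}.$$
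We omit $m$ when it equals $1$, and a subscript $0$ denotes the union of the components containing the origin. We study the relationship between the following two conjectures.

\begin{conj}[\cite{popa}]\label{loci}
If $\D(X)\simeq\D(Y)$, then $V^i(\omega_X)_0\simeq V^i(\omega_Y)_0$ for all $i$.
\end{conj}

\begin{conj}\label{hodge}
If $\D(X)\simeq\D(Y)$, then $h^{0,i}(X)=h^{0,i}(Y)$ for all $i$.
\end{conj}

The main theorem of Lombardi and Popa \cite{LP} says that Conjecture \ref{hodge} implies Conjecture \ref{loci}. Caucci and Pareschi \cite{CP} later proved both for varieties of maximal Albanese dimension. In general, $h^{0,1}$ is invariant by \cite{PS}, and $h^{0,n}$ and $h^{0,n-1}$, where $n=\dim X$, are determined by Hochschild homology. Abuaf \cite{Ab1,Ab2} has recently added $h^{0,n-2}$ and $h^{0,2}$, as well as all Hodge numbers of holomorphic symplectic varieties and their direct factors.

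An equivalence $\Phi\colon\D(X)\to\D(Y)$ induces the Rouquier isomorphism \cite{rouquier}
$$\Aut^0(X)\times\Pic^0(X)\simeq\Aut^0(Y)\times\Pic^0(Y).$$
Let $P_X\subset\Pic^0(X)$ be the closed subgroup of those $\alpha$ for which $(\id_X,\alpha)$ is sent to a pair $(\id_Y,\varphi(\alpha))$. We call it the \emph{stable subgroup}, and we obtain an isomorphism $\varphi\colon P_X\to P_Y$. By \cite[Theorem 3.2]{lombardi}, $P_X$ contains every $V^q(\Omega^p_X)_0$. If $\Aut^0(X)$ is affine, then $P_X$ and $P_Y$ are the whole Picard varieties by \cite{PS}.

Our main result turns the theorem of \cite{LP} into an equivalence and strengthens its conclusion. We set $\dim\emptyset=-1$.

\begin{theorem}\label{main}
The following statements are equivalent.

\noindent (a) Conjecture \ref{hodge}.

\noindent (b) For every equivalence $\D(X)\simeq\D(Y)$, every $i$ and every $\alpha\in P_X$,
$$h^i(X,\omega_X\otimes\alpha)=h^i(Y,\omega_Y\otimes\varphi(\alpha)).$$

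\noindent (c) Conjecture \ref{loci}.

\noindent (d) The difference $\dim V^i(\omega_X)_0-\dim V^i(\omega_Y)_0$ is bounded, as $i$ and the derived equivalent pair $(X,Y)$ vary.

Moreover, (b) for a given $i$ follows from the derived invariance, in all dimensions, of the single number $h^i(X,\omega_X)$.
\end{theorem}

Statement (b) covers translated components and isolated points. In particular, when $\Aut^0(X)$ is affine, Conjecture \ref{hodge} implies the invariance of the entire loci $V^i(\omega_X)$, which is the original form of the conjecture in \cite{popa}. The same principle holds for the other Hodge numbers, and there it fails outside the stable subgroup.

\begin{theorem}\label{forms}
(i) If all Hodge numbers are derived invariants, then for every equivalence $\D(X)\simeq\D(Y)$ and all $p$, $q$ and $\alpha\in P_X$,
$$h^q(X,\Omega_X^p\otimes\alpha)=h^q(Y,\Omega_Y^p\otimes\varphi(\alpha)).$$

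\noindent
(ii) There are derived equivalent smooth projective fourfolds $X$ and $Y$ such that $V^1(\Omega^2_X)$ has three points and $V^1(\Omega^2_Y)$ has four.
\end{theorem}

We also prove new cases of the two conjectures. Let $\E$ be the kernel of $\Phi$. A \emph{Calabi--Yau fibration} of $\Phi$ consists of dense open sets $X^0\subset X$, $Y^0\subset Y$ and smooth projective morphisms $f\colon X^0\to B$, $g\colon Y^0\to B$ onto a smooth variety, whose fibers are connected with torsion canonical bundle, such that
\begin{equation}\label{support}
\Supp\E\cap\big((X^0\times Y)\cup(X\times Y^0)\big)\subset X^0\times_BY^0.
\end{equation}
Such a fibration always exists (Lemma \ref{exist}). If $F$ has torsion canonical bundle, the tangent bundle of its canonical cover is a direct sum of stable bundles. Discard the trivial summands, and the non-flat summands that carry a holomorphic symplectic form. We call the rank of what remains the \emph{residual dimension} $\rho(F)$.

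\begin{theorem}\label{residual}
If $\Phi$ has a Calabi--Yau fibration such that the general fiber $F$ of $f$ has $\rho(F)\le5$, then the equalities in Theorem \ref{main}(b) hold for $\Phi$. In particular, Conjectures \ref{loci} and \ref{hodge} hold for $X$ and $Y$.
\end{theorem}

\begin{cor}\label{semiample}
Assume that $\omega_X$ or $\omega_X^{-1}$ is semiample, and that the general fiber of the associated fibration is the product of an abelian variety, any number of hyperk\"ahler varieties, and a variety of dimension at most five. Then both conjectures hold for $X$ and each of its Fourier--Mukai partners.
\end{cor}

We do not settle the two conjectures in general. Our argument stops at $\rho=6$, for instance at free quotients of a product of two Calabi--Yau threefolds. We also do not know whether $V^i(\omega_X)\subset P_X$ always holds.

As in \cite{LP}, we use cyclic covers and Simpson's theorem on torsion points. The new step in Theorem \ref{main} is to multiply by an auxiliary variety whose cohomology selects one representation of a finite group, and then to take the quotient. Related quotients occur in Petrov's appendix to \cite{AB}. Cyclic groups give (b), and symmetric groups give the converse. The example in Theorem \ref{forms} is built from the isogenous K3 surfaces of van Geemen and Sarti \cite{GS}; the duality of group actions behind it is studied in \cite{BO}. Theorem \ref{residual} relies on a version in families of the signature argument of \cite{Ab1}, and on Taelman's idea \cite{taelman} of using a Lie algebra generated by Hochschild classes of degree two.

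\section{Derived equivalences of covers and quotients}

\noindent{\bf Lifts.}
Let $\pi_M\colon\widetilde M\to M$ and $\pi_N\colon\widetilde N\to N$ be finite \'etale covers of smooth projective varieties. Following \cite{BM}, a Fourier--Mukai functor $\widetilde\Psi\colon\D(\widetilde M)\to\D(\widetilde N)$ is a \emph{lift} of $\Psi\colon\D(M)\to\D(N)$ if $\pi_{N*}\widetilde\Psi\simeq\Psi\pi_{M*}$ and $\widetilde\Psi\pi_M^*\simeq\pi_N^*\Psi$.

\begin{lemma}\label{criterion}
Let $\Psi\colon\D(M)\to\D(N)$ be a Fourier--Mukai functor with right adjoint $\Psi^R$.

\noindent (i) If $\Psi^R$ annihilates no nonzero object, and $\Psi^R\Psi(\OO_x)$ is a sheaf of length one for all $x\in M$, then $\Psi$ is an equivalence.

\noindent (ii) A lift of $\Psi$ is an equivalence if and only if $\Psi$ is.
\end{lemma}

\begin{proof}
In (i), the unit $\OO_x\to\Psi^R\Psi(\OO_x)$ is nonzero, hence invertible. The $\OO_x$ form a spanning class, so $\Psi$ is fully faithful \cite[Proposition 1.49]{huybrechts}. The cone of the counit is then annihilated by $\Psi^R$, so it vanishes.

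For (ii), passing to right adjoints gives $\widetilde\Psi^R\pi_N^*\simeq\pi_M^*\Psi^R$ and $\pi_{M*}\widetilde\Psi^R\simeq\Psi^R\pi_{N*}$. Hence also $\pi_{M*}\widetilde\Psi^R\widetilde\Psi\simeq\Psi^R\Psi\pi_{M*}$. Each condition in (i) therefore passes from either functor to the other.
\end{proof}

\noindent{\bf Cyclic covers.}
We need the construction of \cite{BM} and \cite[\S2]{LP} over a base, and with a linearized kernel. Let $X$ and $Y$ be smooth and projective over a smooth variety $B$. A \emph{relative kernel} is a perfect complex on $X\times_BY$ whose restriction to each fiber is the kernel of an equivalence.

\begin{lemma}\label{cyclic}
Let $\cP$ be a relative kernel. Let $\alpha$ and $\beta$ be line bundles on $X$ and $Y$ with trivialized $r$-th powers, and let $\widetilde X$ and $\widetilde Y$ be the associated $\mu_r$-torsors. Assume that there is an isomorphism $\theta\colon\cP\otimes(\alpha\boxtimes\beta^{-1})\to\cP$ whose $r$-fold iterate is the identity. Then there is a relative kernel $\widetilde\cP$ on $\widetilde X\times_B\widetilde Y$, supported over $\Supp\cP$, which is a complex of equivariant sheaves for the diagonal action of $\mu_r$.
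\end{lemma}

\begin{proof}
The map $\varpi\colon(\widetilde X\times_B\widetilde Y)/\mu_r\to X\times_BY$ is the torsor associated to $\alpha\boxtimes\beta^{-1}$. Thus $\varpi^*\theta$ is an automorphism of $\varpi^*\cP$ whose $r$-th power is the identity. Idempotents split, so $\varpi^*\cP=\bigoplus_{\zeta\in\mu_r}\cP_\zeta$ according to its eigenvalues. The deck group permutes the summands simply transitively. Hence the map $\cP\to\varpi_*\cP_1$ adjoint to the projection is an isomorphism, as one sees after applying $\varpi^*$.

Let $\widetilde\cP$ be the pullback of $\cP_1$. Flat base change gives
$$(\id\times\pi_Y)_*\widetilde\cP\simeq(\pi_X\times\id)^*\cP,\qquad(\pi_X\times\id)_*\widetilde\cP\simeq(\id\times\pi_Y)^*\cP.$$
So on each fiber $\widetilde\cP$ defines a lift of the functor defined by $\cP$, and Lemma \ref{criterion} applies.
\end{proof}

\noindent{\bf Quotients.}
The next fact is standard; compare \cite{ploog}.

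\begin{lemma}\label{quotient}
Let a finite group $G$ act on smooth projective varieties $X$, $Y$ and $Z$, freely on $X\times Z$ and $Y\times Z$. Suppose that the kernel $\E$ of an equivalence $\D(X)\simeq\D(Y)$ is a complex of $G$-equivariant sheaves. Then $(X\times Z)/G$ and $(Y\times Z)/G$ are derived equivalent, by a kernel supported on the image of $\Supp\E\times Z$.
\end{lemma}

\begin{proof}
Pull $\E$ back to $X\times Y\times Z$, descend it to $(X\times Y\times Z)/G$, and push it forward to the product of the two quotients. By flat base change, the equivalence with kernel $\E\boxtimes\OO_{\Delta_Z}$ is a lift of the resulting functor.
\end{proof}

The auxiliary varieties $Z$ are provided by the following construction.

\begin{lemma}\label{test}
Let $V\neq0$ be a representation of a finite group $G$. There are smooth projective $G$-varieties $Z$ of arbitrarily large dimension $D$ such that $H^j(Z,\OO_Z)=0$ for $0<j<D$ and $H^D(Z,\OO_Z)\simeq V^{\oplus|G|}$.
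\end{lemma}

\begin{proof}
Put $V'=V^{\oplus|G|}$ and $r=\dim V'+1$, and let $N$ be a large multiple of $r|G|$. Let $G\times\mu_r$ act on $W=V'\oplus\CC^{N-r}$, with $G$ acting on the first summand and $\mu_r$ by scalars on the second. Then $\det W$ is trivial and $\dim W=N-1$.

The invariant forms of degree $N$ have no common zero on $\PP(W)$, since they include a power of the product of the translates of any linear form. A general one therefore defines a smooth hypersurface $Z_0$, of dimension $D=N-3$, with $\omega_{Z_0}\simeq\OO(1)$. The residue map identifies $H^0(\omega_{Z_0})$ equivariantly with $W^\vee$, so $H^D(\OO_{Z_0})\simeq W$. Let $Z$ be a $G$-equivariant resolution of $Z_0/\mu_r$. Quotient singularities are rational, so $H^*(\OO_Z)=H^*(\OO_{Z_0})^{\mu_r}$.
\end{proof}

\section{Comparison of Hodge numbers and support loci}\label{sec comparison}

\noindent{\bf From Hodge numbers to loci.}
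We treat all bundles of forms at once.

\begin{proof}[Proof of Theorem \ref{forms}(i), and of (a) $\Rightarrow$ (b) in Theorem \ref{main}]
By \cite{simpson}, each $V^q_m(\Omega^p_X)$ is a finite union of torsion translates of abelian subvarieties. The same is then true of its intersection with $P_X$, so torsion points are dense in that intersection, and similarly for $Y$. It is therefore enough to treat $\alpha\in P_X$ of finite order $r$.

Put $\beta=\varphi(\alpha)$. By \cite[Lemma 3.1]{PS} there is an isomorphism $\E\otimes(\alpha\boxtimes\beta^{-1})\simeq\E$. Since $\E$ is simple, we can scale it so that Lemma \ref{cyclic} applies with $B$ a point. We have
$$H^{p,q}(\widetilde X)=\bigoplus_{j=0}^{r-1}H^q(X,\Omega^p_X\otimes\alpha^j),$$
where $\mu_r$ acts on the $j$-th summand by $\chi^{-j}$ for a faithful character $\chi$. The same holds for $\widetilde Y$ and $\beta$, with the same $\chi$. Apply Lemma \ref{test} to $\chi$, with $D>n$. By Lemma \ref{quotient}, the varieties
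\begin{equation}\label{aux}
X'=(\widetilde X\times Z)/\mu_r\qquad\text{and}\qquad Y'=(\widetilde Y\times Z)/\mu_r
\end{equation}
are derived equivalent. The K\"unneth formula gives
$$h^{p,q+D}(X')=r\cdot h^q(\Omega^p_X\otimes\alpha)+\sum_{s>0}\sum_{t,j}h^{q+t}(\Omega_X^{p-s}\otimes\alpha^j)\cdot\dim H^{s,D-t}(Z)_{\chi^j},$$
and likewise for $Y'$. Theorem \ref{forms}(i) follows by induction on $p$. For $p=0$ the double sum is empty, and Serre duality turns the formula into
\begin{equation}\label{single}
h^i(X',\omega_{X'})=r\cdot h^i(X,\omega_X\otimes\alpha^{-1}).
\end{equation}
This proves (a) $\Rightarrow$ (b) and the last assertion of Theorem \ref{main}.
\end{proof}

\noindent{\bf From loci to Hodge numbers.}
Since $V^i(\omega_X)_0\subset P_X$, this set is also the union of the components of $V^i(\omega_X)\cap P_X$ through the origin. Thus (b) implies (c), which clearly implies (d). It remains to show that any failure of (a) can be magnified.

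\begin{proof}[Proof of (d) $\Rightarrow$ (a) in Theorem \ref{main}]
Suppose that $X$ and $Y$ violate Conjecture \ref{hodge}. Let $p$ be the first degree in which they do, say with $h^{0,p}(X)<h^{0,p}(Y)$.

\noindent\emph{Step 1.}
We find a Schur functor which turns this inequality into a vanishing statement. For a graded vector space $U$ and a partition $\mu$ of $k$, let $\Sc_\mu U=(U^{\otimes k}\otimes V_\mu)^{\mathfrak S_k}$. Here $V_\mu$ is the irreducible representation attached to $\mu$, and permutations act with Koszul signs.

Take $U=H^{\le p}(X,\OO_X)$, with even and odd parts of dimensions $a$ and $b$. Let $\lambda$ be the rectangle with $a+1$ rows and $b+1$ columns, let $k=|\lambda|$, and let $\lambda^-$ be $\lambda$ without its corner box. By \cite{BR}, $\Sc_\mu U$ vanishes exactly when $\mu\supset\lambda$, and is otherwise an irreducible module over the Lie superalgebra $\mathfrak{gl}(U)$. For $\mu\subset\lambda^-$, let $\delta(\mu)$ be the lowest degree occurring in $\Sc_\mu U$.

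If $\mu^+\subset\lambda^-$ is obtained by adding a box to $\mu$, then $\delta(\mu^+)\le\delta(\mu)+p$. Indeed, a nonzero vector $v$ of degree $\delta(\mu)$ generates $\Sc_\mu U$, so $v\otimes U$ generates $\Sc_\mu U\otimes U$. It thus has nonzero image in the quotient $\Sc_{\mu^+}U$. Setting $e=\delta(\lambda^-)+p$, we obtain
$$e\le\delta(\mu)+p(k-|\mu|)\qquad\text{for all }\mu\subset\lambda^-.$$

For any graded vector space $U'$ we have
$$\Sc_\lambda(U\oplus U')=\bigoplus_{\mu\subset\lambda^-}\Sc_\mu U\otimes\Sc_{\lambda/\mu}U'.$$
Now $H^*(\OO_X)\simeq U\oplus U'$ with $U'$ in degrees $>p$, so every term lies in degrees $>e$. On the other hand $H^*(\OO_Y)\simeq U\oplus U''$ with $U''$ nonzero in degree $p$, and the term $\mu=\lambda^-$ is nonzero in degree $e$. Therefore
\begin{equation}\label{schur}
\big(\Sc_\lambda H^*(\OO_X)\big)^e=0\qquad\text{and}\qquad\big(\Sc_\lambda H^*(\OO_Y)\big)^e\ne0.
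\end{equation}

\noindent\emph{Step 2.}
Apply Lemma \ref{test} to $V_\lambda$, with $D>kn$. Let $Z_1$ be a smooth complete intersection of dimension $>D+e$ with a free action of $\mathfrak S_k$ \cite{serre}. The kernel $\E^{\boxtimes k}$ is equivariant, so by Lemma \ref{quotient}
$$X'=(X^k\times Z\times Z_1)/\mathfrak S_k\qquad\text{and}\qquad Y'=(Y^k\times Z\times Z_1)/\mathfrak S_k$$
are derived equivalent. In degree $j=D+e$, the only K\"unneth term of $H^j(\OO_{X'})$ is $\big(H^e(\OO_{X^k})\otimes H^D(\OO_Z)\big)^{\mathfrak S_k}$, and similarly for $Y'$. So \eqref{schur} gives $H^j(\OO_{X'})=0$ and $H^j(\OO_{Y'})\ne0$.

\noindent\emph{Step 3.}
Let $C$ be a curve of genus $g\ge2$, and put $i=\dim X'-j$. By the K\"unneth formula,
$$V^i(\omega_{X'\times C})=\big(V^i(\omega_{X'})\times\Pic^0(C)\big)\cup\big(V^{i-1}(\omega_{X'})\times\{\OO_C\}\big),$$
and likewise for $Y'$. The origin lies in $V^i(\omega_{Y'})$ but not in $V^i(\omega_{X'})$. Hence $\dim V^i(\omega_{X'\times C})_0\le h^{0,1}(X')$, while $\dim V^i(\omega_{Y'\times C})_0\ge g$. As $g$ is arbitrary, (d) fails.
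\end{proof}

\section{Support loci outside the stable subgroup}

We now construct the fourfolds of Theorem \ref{forms}(ii). They compactify dual families of abelian surfaces.

\begin{proof}[Proof of Theorem \ref{forms}(ii)]
\emph{Step 1. Two K3 surfaces.}
Put $a=t^4-1$ and $c=a^2-4t^4$; the polynomial $c$ has eight simple nonzero roots. Let $S$ and $S'$ be the elliptic K3 surfaces over $\PP^1$ given by
$$y^2=x(x^2+ax+t^4)\qquad\text{and}\qquad y^2=x(x^2-2ax+c).$$
Let $\iota$ and $\iota'$ be the translations by the $2$-torsion sections $(0,0)$. These sections generate the kernels of dual isogenies $\pi\colon S\dashrightarrow S'$ and $\pi'\colon S'\dashrightarrow S$. The singular fibers are as follows.
\begin{itemize}
\item Over $t=0,\infty$, the surface $S$ has a fiber $I_8$, which $\iota$ rotates freely. The surface $S'$ has a fiber $I_4$, whose components $\iota'$ preserves.
\item Over each root of $c$, the surface $S$ has a fiber $I_1$. The surface $S'$ has a fiber $I_2$, which $\iota'$ rotates freely.
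\end{itemize}

The involution $\gamma\colon t\mapsto-t$ acts on both surfaces and commutes with all these maps. Consider the joint eigenvalues of $(\iota,\gamma)$ on $H^2(S,\CC)$, and of $(\iota',\gamma)$ on $H^2(S',\CC)$. In both cases $(1,1)$ occurs on the fiber class, and $(1,-1)$ occurs on the form $dx\wedge dt/y$. By the Leray spectral sequence, the $(-1)$-eigenspace of the translation is the sum of its $(-1)$-eigenspaces on $H^2$ of the singular fibers.

On $S$ only the fibers $I_8$ contribute. There $\gamma$ fixes the identity component pointwise, hence preserves every component. So $(-1,1)$ occurs and $(-1,-1)$ does not. On $S'$ the eight fibers $I_2$ contribute, and $\gamma$ permutes them freely. So both $(-1,1)$ and $(-1,-1)$ occur.

\noindent\emph{Step 2. The fourfolds and their loci.}
Let $\pi\colon E\to E'$ and $\pi'\colon E'\to E$ be dual $2$-isogenies of elliptic curves, with deck involutions again called $\iota$ and $\iota'$. Let $\gamma$ act on a further elliptic curve $E_0$ by a translation of order two. Set
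$$M=(S\times E_0)/\gamma,\qquad M'=(S'\times E_0)/\gamma,\qquad B=(\PP^1\times E_0)/\gamma,$$
$$X=(M\times E)/\iota,\qquad Y=(M'\times E')/\iota'.$$
All these actions are free. The Albanese map of $X$ is a fiber bundle over $E_0/\gamma\times E/\iota$ with fiber $S$.

If $\alpha\in\Pic^0(X)$ has nontrivial pullback to $E_0\times E$, then all $H^q(\Omega_X^p\otimes\alpha)$ vanish by the K\"unneth formula. The other four line bundles correspond to the characters $\chi$ of $\langle\iota,\gamma\rangle$. For these, $H^1(\Omega^2_X\otimes\alpha)$ is the $(2,1)$-part of $H^*(S)_\chi\otimes H^*(E_0\times E)$, which is nonzero exactly when $\chi$ occurs in $H^2(S)$. The same applies to $Y$. By Step 1, the two loci have three and four points.

\noindent\emph{Step 3. The kernel.}
Let $\Sigma$ be the zero section of $M\to B$. Let $\cP_M$ be the ideal of the diagonal in $M\times_BM$, twisted by $\Sigma\times_BM+M\times_B\Sigma$ and by a line bundle from $B$, so as to be trivial along these two divisors. It is a Cohen--Macaulay sheaf, flat over both factors, and on smooth fibers it is the Poincar\'e bundle. It defines an autoequivalence, as does the ideal of the diagonal of any Gorenstein genus one fibration with trivial dualizing sheaf on the fibers \cite{HLS}. Define $\cP_{M'}$ in the same way.

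Let $U_1\subset B$ be the complement of the roots of $c$, and $U_2$ the complement of $t=0,\infty$. Over $U_1$, the map $\pi\colon M\to M'$ is the \'etale quotient by $\iota$. Over $U_2$, the map $\pi'$ is the \'etale quotient by $\iota'$. As the isogenies are dual, the sheaves
$$(\pi\times\id)^*\cP_{M'}\ \text{ over }U_1\qquad\text{and}\qquad(\id\times\pi')^*\cP_M\ \text{ over }U_2$$
are isomorphic over $U_1\cap U_2$, compatibly with their trivializations along the zero sections. They glue to a Cohen--Macaulay sheaf $\K$ on $M\times_BM'$. The first description lifts $\iota\times\id$ to an involution $\theta$ of $\K$ over $U_1$. The second lifts $\id\times\iota'$ to an involution $\theta'$ over $U_2$. Their commutator is the canonical pairing between $\ker\pi$ and $\ker\pi'$, so it equals $-1$.

We claim that $\theta'$ extends over $U_1$. Let $M^\circ\subset M'$ be the locus which is smooth over $U_1$. On the smooth variety $M\times_BM^\circ$, the map $\theta'$ is a rational isomorphism between the line bundles $\K$ and $(\id\times\iota')^*\K$, and its divisor lies over $t=0,\infty$. There $\iota'$ preserves the components of the fibers. So the two line bundles have equal degrees on each component of each fiber of the second projection. By Zariski's lemma, the divisor of $\theta'$ is a pullback from $M^\circ$. It is zero, because $\theta'$ respects the trivialization along $\Sigma\times_BM^\circ$. The omitted locus has codimension two and $\K$ is Cohen--Macaulay, so the claim follows. By the same argument, $\theta$ extends over $U_2$.

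The construction applied to $E$ and $E'$ gives a line bundle $\mathcal N$ on $E\times E'$, again with two anticommuting involutions. On $\K\boxtimes\mathcal N$ the two involutions commute. This sheaf therefore descends to a sheaf $\E$ on $X\times_BY$, flat over both factors.

\noindent\emph{Step 4. The equivalence.}
Over $U_1$ there is an \'etale double cover $X\to M'\times E'$. It is defined by $\mathcal L_M\boxtimes\mathcal L_E$, where the two factors define $M\to M'$ and $E\to E'$. If $y\in Y$ is represented by $(z,e)\in M'\times E'$, then $\E_y$ is the pullback of $\cP_z\boxtimes\cP_e$. Hence
$$\Ext^*(\E_{y_1},\E_{y_2})=\bigoplus_{j=0,1}\Ext^*_{M'}(\cP_{z_1},\cP_{z_2}\otimes\mathcal L_M^j)\otimes\Ext^*_{E'}(\cP_{e_1},\cP_{e_2}\otimes\mathcal L_E^j).$$
Since $\cP_e\otimes\mathcal L_E\simeq\cP_{\iota'e}$, this vanishes unless the representatives can be chosen with $e_1=e_2$. In that case only $j=0$ contributes, and the result is $\Ext^*(\OO_{z_1},\OO_{z_2})\otimes H^*(\OO_{E'})$. So the sheaves $\E_y$ are simple and mutually orthogonal. Moreover $\omega_X$ is a pullback from $B$.

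The Bondal--Orlov--Bridgeland criterion \cite{bridgeland}, which applies equally to varieties projective over a base, shows that $\E$ defines an equivalence over $U_1$. Exchanging $X$ and $Y$ shows that the transpose of $\E$, and hence $\E$ itself, defines an equivalence over $U_2$. Invertibility of the unit and counit is local on $B$, so $\D(X)\simeq\D(Y)$.
\end{proof}

\section{Calabi--Yau fibrations}

\noindent{\bf Fibration structure of an equivalence.}
Put $\Gamma=\Supp\E$. Both projections of $\Gamma$ are surjective with connected fibers \cite[Lemmas 6.4, 6.11]{huybrechts}.

Suppose that $X^0\to B_1$ and $Y^0\to B_2$ are smooth projective morphisms onto smooth varieties, and that $\Gamma$ matches their fibers bijectively. The image of $\Gamma$ in $B_1\times B_2$ is then proper and bijective over each factor, so it is the graph of an isomorphism. This applies to the Stein factorizations of any smooth projective $f$ and $g$ satisfying \eqref{support}. So when constructing Calabi--Yau fibrations we need not check that the fibers are connected.

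The next two lemmas extend the study of the canonical fibration by Toda \cite{toda} and Lieblich--Olsson \cite{LO}.

\begin{lemma}\label{exist}
Every equivalence has a Calabi--Yau fibration.
\end{lemma}

\begin{proof}
The correspondence $\Gamma$ generates an equivalence relation on $X\sqcup Y$. On $X$ it is generated by the proper family of connected sets $\Gamma_y$. By the quotient theorem for such relations (\cite{campana}, \cite[IV.4.16]{kollarbook}), a dense open subset of $X$ admits a proper morphism whose fibers are equivalence classes. The same holds for $Y$. Since $\Gamma$ is closed, it matches the closed unions of classes in $X$ with those in $Y$. After shrinking, the observation above therefore gives smooth projective $f$ and $g$, with connected fibers, satisfying \eqref{support}.

Let $F$ be the fiber through $x\in X^0$. Consider the countably many objects obtained from $\OO_x$ by repeatedly applying $\Phi$, $\Phi^{-1}$, and twists by fixed ample line bundles. They are supported on the class of $x$. If $P\in\D(X)$ and $\Supp P$ meets $\Gamma_y$, then $\R\Gamma(X,P(k)\otimes\E_y)\ne0$ for $k\gg0$, so $y\in\Supp\Phi(P(k))$. The same holds for $\Phi^{-1}$. Thus the supports of our objects cover the class of $x$, and one of them, say $P$, has support $F$.

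Equivalences commute with Serre functors, so $P\otimes\omega_X\simeq P$. Restricting a suitable cohomology sheaf of $P$ to $F$, we get a sheaf of positive rank which is invariant under $\otimes\,\omega_F$. Taking determinants shows that $\omega_F$ is torsion. The fibers of $g$ are treated in the same way.
\end{proof}

\begin{lemma}\label{relative}
For a Calabi--Yau fibration with $B$ affine, $\E^0=\E|_{X^0\times Y^0}$ is the direct image of a relative kernel $\cP$ on $X^0\times_BY^0$.
\end{lemma}

\begin{proof}
The derived fiber of $\R p_{X*}\R\mathcal Hom(\E,\E)$ at $x$ is $\R\Hom(\OO_x,\OO_x)$. Hence the cone of the natural map from $\OO_X$ to this complex lies in degrees $\ge1$. By \eqref{support}, $\E^0$ has no negative self-extensions, and its endomorphism ring is the reduced ring $\OO(X^0)$. The ideal of the diagonal in $R=\OO(B\times B)$ acts nilpotently on $\E^0$, hence by zero.

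Represent $\E^0$ by a complex $I$ of injectives. Then $\tau_{\le0}\Hom^\bullet(I,I)\to\OO(X^0)$ is a surjective quasi-isomorphism of dg $R$-algebras. If $Q$ is a cofibrant resolution of the $R$-algebra $\OO(B)$, the map $Q\to\OO(X^0)$ therefore lifts, making $I$ a module over $\OO_{X^0\times Y^0}\otimes_RQ$. By flatness this sheaf of algebras is quasi-isomorphic to $\OO_{X^0\times_BY^0}$. This gives $\cP$, which is perfect because $X^0\times_BY^0$ is smooth.

By base change, the functor on each fiber and its right adjoint become $\Phi$ and $\Phi^{-1}$ after pushing forward to $X$ and $Y$. Lemma \ref{criterion}(i) shows that it is an equivalence.
\end{proof}

\noindent{\bf Hodge bundles.}
Let $F$ be a polarized variety with trivial canonical bundle, equipped with its Ricci-flat metric. We recall some facts from \cite{beauville}. Holomorphic tensors on $F$ are parallel, and the stable summands of $T_F$ are the irreducible summands for the holonomy. Some Galois \'etale cover of $F$ is a product of an abelian variety and of simply connected irreducible factors. A non-flat stable summand has multiplicity one, and is tangent to a Galois orbit of simply connected factors. If it carries a nonzero holomorphic $2$-form, then these factors are hyperk\"ahler, and the form is symplectic and unique up to scale. We then call the summand \emph{symplectic}. This description shows that $\rho$ does not increase under \'etale covers.

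We identify cohomology with harmonic forms, with the $L^2$ metric. Parallel endomorphisms of the exterior algebra preserve harmonic forms. In particular, a parallel subbundle $N\subset T_F$ defines operators $p_N$ and $q_N$, which count the holomorphic and antiholomorphic degrees along $N$. An isomorphism of Hermitian holomorphic bundles is a \emph{quasi-isometry} if it and its inverse are bounded.

\begin{prop}\label{bundles}
Let $f\colon X^0\to B$ and $g\colon Y^0\to B$ be smooth projective morphisms whose fibers are connected with trivial canonical bundle. Let $\mu_r$ act on both over $B$, preserving polarizations, and assume that there is an equivariant relative kernel. If the fibers of $f$ have $\rho\le5$, then after shrinking $B$ there are equivariant quasi-isometries
$$(f_*\Omega^p_{X^0/B})^{\oplus2}\simeq(g_*\Omega^p_{Y^0/B})^{\oplus2}\qquad\text{for all }p.$$
\end{prop}

\begin{proof}
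Let $F$ and $F'$ be corresponding fibers, of dimension $d$; primes will refer to $F'$. Let $(L,H,\Lambda)$ be the Lefschetz triple on $H^*(F,\CC)$, so that $H=p+q-d$ on $H^{p,q}$, and put $\nu=p-q$. We view
$$A^k=\bigoplus_{p+q=k}H^q(F,\wedge^pT_F)$$
as a space of operators on $H^*(F,\CC)$. The action is faithful, because $\omega_F$ is trivial. The space $A^k$ is stable under $\ad L$ and $\ad H$, and its weights are symmetric since $H^q(\wedge^pT_F)\simeq H^{d-p,q}$. So it has a Lefschetz decomposition, and is stable under $\ad\Lambda$ as well.

The cohomological Fourier--Mukai transform is real, flat over $B$ and equivariant. It preserves $\nu$ and the Mukai pairing $\langle v,v'\rangle=\ii^{\deg v}\int v\cup v'$ \cite[Propositions 5.39, 5.44]{huybrechts}. It also carries $A^k$ to $A'^k$, by \cite[Theorem 1.4]{CRV} and \cite[Theorem 1.2]{MS}.

\noindent\emph{Step 1.}
We construct a flat, equivariant, unitary isomorphism $\phi\colon H^*(F)\to H^*(F')$ which preserves $\nu$ and the degree modulo $4$, and carries $A^k$ to $A'^k$.

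Put $w=\exp\frac\pi2(L-\Lambda)$. For $x$ primitive of degree $k$,
$$w(L^jx/j!)=(-1)^jL^{d-k-j}x/(d-k-j)!.$$
For $v\in H^{p,q}$ put $Q(v,v')=(-1)^{\nu(\nu-1)/2}\langle v,\overline{v'}\rangle$. Note that $(-1)^{\nu(\nu-1)/2}\ii^k=(-1)^{k(k-1)/2}\ii^\nu$ when $k\equiv\nu \pmod 2$. The Hodge--Riemann relations thus say that the $L^2$ metric is $h(v,v')=Q(v,wv')$. The Lefschetz triple is skew for the Mukai pairing, so $w$ preserves $Q$.

Identify the two cohomologies by the Fourier--Mukai transform, so that $Q=Q'$, and put $T=w^{-1}w'$. Then $h'(v,v')=h(v,Tv')$, so $T$ is self-adjoint and positive. Let $u=T^{1/2}$. Since $T$ preserves $Q$, two eigenspaces of $T$ pair trivially under $Q$ unless their eigenvalues are inverse. Hence $u$ preserves $Q$. It also normalizes $A^k$, since conjugation by $u$ is a polynomial in conjugation by $T$. From $h(uv,uv')=h'(v,v')$ we get $u^{-1}wu=w'$.

A fixed element of $SU(2)$ conjugates $L-\Lambda$ to $\ii H$. Let $c$ and $c'$ be its actions through the two Lefschetz triples. Then $\phi=c'u^{-1}c^{-1}$ is unitary and conjugates $\ii^H$ to $\ii^{H'}$. It is flat and equivariant because $u$ is a polynomial in $T$, and each of its factors preserves $\nu$ and $A^k$.

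\noindent\emph{Step 2.}
In this step we identify the two cohomologies by $\phi$, and compare the degree operators of the discarded summands.

The two summands $H^1(\OO_F)$ and $H^0(T_F)$ of $A^1$ have different degrees modulo $4$, so they coincide with their counterparts for $F'$. They act by exterior and interior multiplication with parallel tensors. Choose bases $a_j$ and $v_j$ which are orthonormal for the scalar anticommutator $ab^*+b^*a$. For the maximal trivial summand $N$ of $T_F$ we have $q_N=\sum a_ja_j^*$ and $p_N=\sum v_j^*v_j$. So $p_N$ and $q_N$ agree with the degree operators of the maximal trivial summand of $T_{F'}$, which has the same rank.

Now let $N$ be a symplectic summand, of rank $2m$. A Galois \'etale cover of $F$ splits equivariantly as $F_1\times F_2$, where $F_1$ is a product of hyperk\"ahler varieties tangent to $N$. Since $A^1(F_1)=0$, we get $A^2=A_N\oplus A_N^c$, with the two summands acting on different K\"unneth factors. Thus $A_N$ and its adjoint commute with $A_N^c$ and its adjoint.

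Let $\mathfrak g$ be the Lie algebra generated by $A^2$ and its adjoint. It is stable under adjoints, hence reductive. Its center consists of normal operators and is graded by $\nu$, so it lies in degree zero. The generators have degree $\pm2$, so they lie in $[\mathfrak g,\mathfrak g]$, and $\mathfrak g$ is semisimple. The decomposition of $A^2$ splits $\mathfrak g$ into two ideals, and $A_N$ is the intersection of $A^2$ with one of them. Derivations of a semisimple Lie algebra preserve all ideals. Therefore $(L',H',\Lambda')$ normalizes $A_N$.

The part of $A_N$ of cohomological degree $2$ modulo $4$ is spanned by a parallel $(0,2)$-form $\sigma$ and a parallel bivector $\tau$. After scaling,
\begin{equation}\label{triple}
[\sigma,\sigma^*]=q_N-m,\qquad[\tau,\tau^*]=m-p_N,\qquad[\sigma,\tau^*]=0.
\end{equation}
This plane is also the sum of the spaces of weight $\pm2$ for $\ad H'$ on $A_N$. So it is spanned by some $\sigma'\in H^2(\OO_{F'})$ and by $\tau'\in\CC\cdot(\ad\Lambda')^2\sigma'$, and $[\sigma',\tau'^*]=0$. The first two brackets in \eqref{triple} are linearly independent, so this relation forces, after scaling,
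$$(\sigma',\tau')=(\sigma,\tau)\qquad\text{or}\qquad(\sigma',\tau')=(\tau,\sigma).$$
In the second case we say that $N$ is \emph{reversed}.

In a suitable unitary coframe, $\sigma'=\sum_{j=1}^{m'}\lambda_j\,\bar z_{2j-1}\wedge\bar z_{2j}$ with $\lambda_j>0$. The relation $[[\sigma',\sigma'^*],\sigma']=2\sigma'$ gives $\lambda_j=1$. Then $\tau'$ is a multiple of the dual bivector, and the same relation for $\tau'$ shows that the multiple has modulus one. So \eqref{triple} holds on $F'$ for the orthogonal complement $N'$ of the kernel of $\overline{\sigma'}$, and comparing lowest eigenvalues gives $m'=m$. We conclude that
\begin{equation}\label{degrees}
(p_{N'},q_{N'})=\begin{cases}(2m-q_N,\,2m-p_N)&\text{if $N$ is reversed,}\\(p_N,\,q_N)&\text{otherwise.}\end{cases}
\end{equation}

By \eqref{degrees}, $q_{N'}$ commutes with $A^1$ and with the forms $\sigma'$ of the other symplectic summands. So the various $N'$ are orthogonal to each other and to the trivial summand. Write $T_F=T_0\oplus T_1$, where $T_0$ is the sum of the trivial and symplectic summands. We have found a corresponding orthogonal splitting $T_{F'}=T_0'\oplus T_1'$, in which $T_1'$, like $T_1$, has rank $s=\rho(F)$. Denote the degree operators of $T_0$ and $T_1$ by $p_0,q_0$ and $p_1,q_1$.

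\noindent\emph{Step 3.}
We now let the fiber vary. The bundle $\mathcal H=\bigoplus R^qf_*\Omega^p_{X^0/B}$ is the associated graded of the flat bundle for the holomorphic filtration by $\nu$. Hence $\phi$, $L$ and $\Lambda$ induce holomorphic maps on it.

Shrink $B$ so that $f_*\mathcal End(T_{X^0/B})$ commutes with base change. It is a bundle of semisimple algebras. Its primitive central idempotents, which are the isotypic projectors, are therefore locally holomorphic. Whether an isotypic summand carries a holomorphic $1$-form or $2$-form is read off from the rank of an idempotent on a Hodge bundle. Being Hermite--Einstein with $c_1=0$, it is flat exactly when its $\mathrm{ch}_2$ vanishes. These conditions are locally constant. So is being reversed, which means that $[H',\sigma]=-2\sigma$. Thus the projectors onto $T_0$, onto $T_1$, and onto the sum $T_-$ of the reversed summands are holomorphic on $B$. They are also $\mu_r$-invariant.

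For $N$ equal to any of these three bundles, $p_N$ is holomorphic on $\mathcal H$. Hence so are
$$L_N=[p_N,L],\qquad\Lambda_N=-[p_N,\Lambda],\qquad q_N=[L_N,\Lambda_N]-p_N+\operatorname{rk}N.$$
Put $w_-=\exp\frac\pi2(L_{T_-}-\Lambda_{T_-})$. It changes the bidegree along each reversed summand from $(p,q)$ to $(2m-q,2m-p)$, and preserves the other bidegrees. By \eqref{degrees}, the equivariant holomorphic isometry $\psi=\phi\circ w_-$ carries $p_0,q_0,\nu$ to $p_0',q_0',\nu$. In particular $p'_0$, $q'_0$ and $L_{T_1'}$ are holomorphic and invariant.

On the subbundle $q_0=0$, the degree along each symplectic summand is even, since products of hyperk\"ahler varieties have no holomorphic forms of odd degree. So on this subbundle $w_-$, and hence $\psi$, preserves the total degree modulo $4$. It follows that there $\psi$ preserves $p_1-q_1$ and the parity of $q_1$.

\noindent\emph{Step 4.}
Let $\cV^{k,j}\subset\mathcal H$ be the bundle of holomorphic forms with $p_0=k$ and $p_1=j$. By Step 3, $\psi$ identifies the bundle
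$$\{\,p_0=k,\quad q_0=0,\quad p_1-q_1=j,\quad q_1\text{ even}\,\}$$
with its counterpart for $g$. Take $j\ge0$, and recall that $p_1\le s$. For $j=s$ and $j=s-1$ this bundle is $\cV^{k,j}$. For $j=s-2$ it is $\cV^{k,j}\oplus L_{T_1}^2\cV^{k,j}$, because $\frac12L_{T_1}^2$ is a pointwise isometry from bidegree $(s-2,0)$ onto bidegree $(s,2)$. This gives quasi-isometries
\begin{equation}\label{pieces}
(\cV^{k,j})^{\oplus2}\simeq(\cV'^{k,j})^{\oplus2}
\end{equation}
for $j\ge s-2$. It also identifies $\cV^{d-s,s}=f_*\omega_{X^0/B}$ with $g_*\omega_{Y^0/B}$.

Holomorphic forms on the fibers are parallel, and the volume of the fibers is constant. So the wedge product gives a quasi-isometry
$$\cV^{k,j}\simeq(\cV^{d-s-k,\,s-j})^\vee\otimes f_*\omega_{X^0/B},$$
and likewise for $g$. Hence \eqref{pieces} holds for $j\le2$ as well. Since $s\le5$, it holds for all $j$, and it remains to sum over $k+j=p$.
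\end{proof}

\noindent{\bf From the fibers to the total space.}
We use the following form of Koll\'ar's theorems. Let $\bar f\colon\bar X\to\bar B$ be a surjective morphism of smooth projective varieties, of relative dimension $d$, which is smooth over the complement $B$ of a normal crossing divisor. By \cite[Theorem 3.1]{kollar},
\begin{equation}\label{leray}
h^i(\bar X,\omega_{\bar X})=\sum_jh^{i-j}(\bar B,R^j\bar f_*\omega_{\bar X}).
\end{equation}
By \cite[Theorem 2.6]{kollar}, $R^j\bar f_*\omega_{\bar X/\bar B}$ is the upper canonical extension of the Hodge bundle of type $(d,j)$. Hard Lefschetz identifies this bundle with $f_*\Omega^{d-j}_{X^0/B}$. Consequently $R^j\bar f_*\omega_{\bar X}$ is the sheaf of holomorphic sections of $\omega_B\otimes f_*\Omega^{d-j}_{X^0/B}$ that are locally square integrable on $\bar B$; see \cite[\S4]{SZ}. This description is additive, and depends only on the quasi-isometry class of the bundle.

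\begin{proof}[Proof of Theorem \ref{residual}]
We shrink $B$ freely. Let $\cP$ be given by Lemma \ref{relative}. The canonical bundles of corresponding fibers have the same order \cite[Proposition 4.1]{huybrechts}. We may assume that this order is a constant $r$, and that the $r$-th powers of $\omega_{X^0/B}$ and $\omega_{Y^0/B}$ are trivial.

On each fiber, $\cP$ is simple and is invariant under $\omega_{X^0/B}\boxtimes\omega_{Y^0/B}^{-1}$. By base change we get an isomorphism $\theta$ over $B$ whose $r$-fold iterate is a unit on $B$, and we absorb this unit into one of the trivializations. Lemma \ref{cyclic} then gives an equivariant relative kernel for the families of canonical covers. Applying Proposition \ref{bundles} and taking $\mu_r$-invariants, we see that its conclusion holds for $f$ and $g$.

Compactify $f$ and $g$ to morphisms $\bar X\to\bar B\leftarrow\bar Y$ as above. Then $(R^j\bar f_*\omega_{\bar X})^{\oplus2}\simeq(R^j\bar g_*\omega_{\bar Y})^{\oplus2}$ for all $j$. By \eqref{leray} and birational invariance, $h^i(\omega_X)=h^i(\omega_Y)$ for all $i$.

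Next let $\alpha\in P_X$ be torsion, now writing $r$ for its order, and form $X'$ and $Y'$ as in \eqref{aux}. The group $\mu_r$ acts faithfully on $Z$, hence freely on a dense open set $Z^0$. The maps to $B\times Z^0/\mu_r$ satisfy \eqref{support}. So they give a Calabi--Yau fibration of the equivalence $\D(X')\simeq\D(Y')$, whose fibers are \'etale covers of the original ones. On the side of $X'$ they again have $\rho\le5$, so $h^i(\omega_{X'})=h^i(\omega_{Y'})$. We conclude by \eqref{single} and the density argument of \S\ref{sec comparison}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semiample}]
Choose $m\ne0$ such that $\omega_X^m$ is globally generated and defines the fibration. We argue as in \cite{toda}. The equivalence matches each $s\in H^0(\omega_X^m)$ with some $s'\in H^0(\omega_Y^m)$. Multiplication by $s'$ on $\Phi(\OO_x)$ is zero if $s(x)=0$, and invertible otherwise. So for $(x,y)\in\Gamma$ we have $s(x)=0$ if and only if $s'(y)=0$. Thus $\omega_Y^m$ is globally generated, and the two morphisms to projective space agree on $\Gamma$. Over a dense open subset of their common image they form a Calabi--Yau fibration. The hypothesis on the fiber gives $\rho\le5$, and Theorem \ref{residual} applies.
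\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab1} Abuaf, R. 2026. Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers. Preprint {\em arXiv:2609.08917}.

\bibitem{Ab2} Abuaf, R. 2026. Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties. Preprint {\em arXiv:2611.11708}.

\bibitem{AB} Addington, N., and Bragg, D. 2023. Hodge numbers are not derived invariants in positive characteristic. With an appendix by A. Petrov. {\em Math. Ann.}, {\bf 387}.

\bibitem{beauville} Beauville, A. 1983. Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle. {\em J. Diff. Geom.}, {\bf 18}.

\bibitem{BO} Beckmann, T., and Oberdieck, G. 2022. Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces. {\em Algebr. Geom.}, {\bf 9}.

\bibitem{BR} Berele, A., and Regev, A. 1987. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. {\em Adv. Math.}, {\bf 64}.

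\bibitem{bridgeland} Bridgeland, T. 1999. Equivalences of triangulated categories and Fourier--Mukai transforms. {\em Bull. London Math. Soc.}, {\bf 31}.

\bibitem{BM} Bridgeland, T., and Maciocia, A. 1998. Fourier--Mukai transforms for quotient varieties. {\em arXiv:math/9811101}.

\bibitem{CRV} Calaque, D., Rossi, C., and Van den Bergh, M. 2012. C\u ald\u araru's conjecture and Tsygan's formality. {\em Ann. of Math.}, {\bf 176}.

\bibitem{campana} Campana, F. 1981. Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact. {\em Invent. Math.}, {\bf 63}.

\bibitem{CP} Caucci, F., and Pareschi, G. 2019. Derived invariants arising from the Albanese map. {\em Algebr. Geom.}, {\bf 6}.

\bibitem{GS} van Geemen, B., and Sarti, A. 2007. Nikulin involutions on K3 surfaces. {\em Math. Z.}, {\bf 255}.

\bibitem{HLS} Hern\'andez Ruip\'erez, D., L\'opez Mart\'in, A. C., and Sancho de Salas, F. 2009. Relative integral functors for singular fibrations and singular partners. {\em J. Eur. Math. Soc.}, {\bf 11}.

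\bibitem{huybrechts} Huybrechts, D. 2006. {\em Fourier--Mukai transforms in algebraic geometry}. Oxford University Press.

\bibitem{kollar} Koll\'ar, J. 1986. Higher direct images of dualizing sheaves II. {\em Ann. of Math.}, {\bf 124}.

\bibitem{kollarbook} Koll\'ar, J. 1996. {\em Rational curves on algebraic varieties}. Springer.

\bibitem{LO} Lieblich, M., and Olsson, M. 2022. Derived equivalences over base schemes and support of complexes. {\em arXiv:2208.14378}.

\bibitem{lombardi} Lombardi, L. 2014. Derived invariants of irregular varieties and Hochschild homology. {\em Algebra Number Theory}, {\bf 8}.

\bibitem{LP} Lombardi, L., and Popa, M. 2015. Derived equivalence and non-vanishing loci II. In: {\em Recent advances in algebraic geometry}. Cambridge University Press.

\bibitem{MS} Macr\`i, E., and Stellari, P. 2009. Infinitesimal derived Torelli theorem for K3 surfaces. {\em Int. Math. Res. Not.}

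\bibitem{ploog} Ploog, D. 2007. Equivariant autoequivalences for finite group actions. {\em Adv. Math.}, {\bf 216}.

\bibitem{popa} Popa, M. 2013. Derived equivalence and non-vanishing loci. In: {\em A celebration of algebraic geometry}. Clay Math. Proc., {\bf 18}.

\bibitem{PS} Popa, M., and Schnell, C. 2011. Derived invariance of the number of holomorphic $1$-forms and vector fields. {\em Ann. Sci. ENS}, {\bf 44}.

\bibitem{rouquier} Rouquier, R. 2011. Automorphismes, graduations et cat\'egories triangul\'ees. {\em J. Inst. Math. Jussieu}, {\bf 10}.

\bibitem{serre} Serre, J.-P. 1958. Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$. In: {\em Symposium internacional de topolog\'ia algebraica}, Mexico City.

\bibitem{SZ} Shentu, J., and Zhao, C. 2021. $L^2$-Dolbeault resolution of the lowest Hodge piece of a Hodge module. {\em arXiv:2104.04905}.

\bibitem{simpson} Simpson, C. 1993. Subspaces of moduli spaces of rank one local systems. {\em Ann. Sci. ENS}, {\bf 26}.

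\bibitem{taelman} Taelman, L. 2023. Derived equivalences of hyperk\"ahler varieties. {\em Geom. Topol.}, {\bf 27}.

\bibitem{toda} Toda, Y. 2006. Fourier--Mukai transforms and canonical divisors. {\em Compositio Math.}, {\bf 142}.

\end{thebibliography}

\end{document}
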